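\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{declaration}{Declaration}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*),itemsep=1pt}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*.,ref=\arabic*,leftmargin=*}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\PID}{\mathsf{PID}}
\newcommand{\LSA}{\mathsf{LSA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
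\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\title{Derived Models under the Proper Forcing Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that under $\PFA$, the $\Theta$ of the derived model at any limit $\kappa$ of Woodin cardinals is smaller than $\kappa^+$, which proves a conjecture of Wilson.
If $\kappa$ is regular, then the derived model moreover satisfies $\AD_\R$.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Statement of the Result}

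Every limit $\kappa$ of Woodin cardinals gives rise to a model of $\AD^+$, the (new) derived model $D(V,\kappa)$.
Its $\omega_1$ is $\kappa$ and its $\Theta$ is at most $\kappa^+$.
Wilson conjectured that $\PFA$ keeps the first member $\theta_0$ of its Solovay sequence below $\kappa^+$.
Levinson, Trang and Wilson \cite[Conjecture 1.1]{LTW2} extended this conjecture to two statements: under $\PFA$, the $\Theta$ of the derived model is below $\kappa^+$, and the derived model satisfies $\AD_\R$.
We prove the first statement for all $\kappa$ and the second for all regular $\kappa$.

\begin{mainTheorem}
Suppose that $\PFA$ holds and that $\kappa$ is a limit of Woodin cardinals. Then
\begin{parts}
\item $\Theta^{D(V,\kappa)}<\kappa^+$,
\item if $\kappa$ is regular, then $D(V,\kappa)\models\AD_\R$.
\end{parts}
\end{mainTheorem}

We assume no form of mouse capturing, and we do not assume that the Largest Suslin Axiom ($\LSA$) fails in the derived model.
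The theorem also has a consequence that does not mention forcing axioms.

\begin{corollary*}
Suppose that $\kappa$ is a limit of Woodin cardinals and that some $\lambda<\kappa$ is supercompact. Then (a) and (b) hold.
\end{corollary*}
\begin{proof}
Baumgartner's poset of size $\lambda$ forces $\PFA$.
It preserves $\kappa^+$ and the Woodin cardinals above $\lambda$, and it preserves the regularity of $\kappa$ if $\kappa$ is regular.
It is absorbed by $\Col(\omega,{<}\kappa)$, so it does not change the derived model.
\end{proof}

The idea of the proof comes from Kasum and Sargsyan \cite{KS}.
They want a set of reals just beyond a given determinacy pointclass.
If the pointclass has countable cofinality, a countable join provides one.
In their hardest case, they recover the next object from its hulls: almost every hull is exhausted by a lower part which the pointclass can recognize, and the club measure glues these lower parts together.

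We use the same mechanism against a pointclass which is maximal by its definition.
For us, the lower part of a hull consists of the traces that ordinal definable sets leave on the reals of the hull.
If the hull misses some trace, we look at the least one that it misses.
These least traces can be glued, and the result lies beyond the maximal pointclass, which is impossible.
So some hull contains its whole lower part, and such a hull produces Suslin representations.
Wadge's Lemma takes the place of the comparison of mice, and a guessing model takes the place of the club measure.
We do not use any theorem of \cite{KS}.

\subsection{Outline of the Proof}

If $D=D(V,\kappa)$ satisfies $\AD_\R$, then (a) is easy.
So we assume that it does not.
Then all sets of reals in $D$ are ordinal definable from one set $A$ and a real.
The set $A$ only appears after a collapse, which destroys $\PFA$.
In Section \ref{sec:inv}, we replace $A$ by a countable family that does not depend on the generic, so that the combinatorics can be done in $V$.

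In Section \ref{sec:det}, we restrict the ordinal definable sets to the reals added before a stage $\alpha\leq\kappa$.
For suitable $\alpha$, these traces satisfy Wadge's Lemma, and the strategies for countably many games appear at a stage bounded below $\alpha$.
In Section \ref{sec:count}, we deduce that there are only $\alpha$ traces when $\cof(\alpha)=\omega$.
Silver's counting argument then gives (a) for all singular $\kappa$.

The rest of the paper concerns regular $\kappa$.
Section \ref{sec:hulls} introduces the maximal pointclass and the notion of a full hull.
Section \ref{sec:glue} contains the gluing argument, which shows that full hulls exist.
In Section \ref{sec:tree}, we use a full hull to complement an arbitrary tree of $D$.
Section \ref{sec:syn} draws the conclusions.

\subsection{History}

Wilson proved that $\theta_0<\kappa^+$ under $\PFA$ when $\cof(\kappa)=\omega$, by means of covering matrices.\footnote{See \cite[Section 2]{LTW2}.}
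Further cases were obtained in \cite{LTW1} under mouse capturing hypotheses.
The closest earlier results are in \cite{LTW2}.
There, (a) is proved when $\cof(\kappa)=\omega$ and $\LSA$ fails in the derived model; the $\LSA$ case and the case of uncountable cofinality are left open.
Statement (b) is proved there assuming a form of mouse capturing in the derived model.
That proof also passes through the fullness of certain hulls, with respect to mice.

Without forcing axioms, Woodin showed that the derived model satisfies $\AD_\R$ if $\kappa$ is also a limit of ${<}\kappa$-strong cardinals.
Wilson \cite{Wil12,Wil15} obtained the same conclusion when $\kappa$ is weakly compact and remains so after forcing with $\Col(\kappa,\kappa^+)$.

Several of our tools are adapted from earlier work.
The pointclass of Section \ref{sec:hulls} is a variant of Martin's envelope, as developed by Wilson \cite{Wil15}.
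Lemma \ref{KW} is the argument of Kechris and Woodin \cite{KW}, and Lemma \ref{wf} ends with the argument of Martin and Monk.
The use of P-ideals in Section \ref{sec:count} is Viale's \cite{Via08}.
Section \ref{sec:tree} is a version of the Martin--Solovay construction, modeled on Wilson's proof for weakly compact cardinals.

\subsection{Future Prospects}

We do not prove that $D(V,\kappa)\models\AD_\R$ when $\kappa$ is singular, and this part of the conjecture of \cite{LTW2} remains open.
Our proof of (b) needs elementary submodels whose intersection with $\kappa$ is an ordinal below $\kappa$, and a singular $\kappa$ has none.

\subsection{Some Technical Remarks}

Reals are elements of $\omega^\omega$.
We identify relations on reals and integers with sets of reals, and we write $\neg B$ for the complement of $B$.
The \emph{join} of $(B_n:n<\omega)$ is $\{n^\frown x:x\in B_n\}$.
Every real codes a Lipschitz map in some fixed recursive way.

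\begin{notation}
Let $\kappa$ be a limit of Woodin cardinals, let $\PP=\Col(\omega,{<}\kappa)$, and let $G\subseteq\PP$ be generic over $V$.
The letters $\gamma,\mu,\nu$ denote infinite cardinals of $V$ below $\kappa$.
Cofinalities and cardinal arithmetic are computed in $V$.
\begin{parts}
\item $W_\nu=V[G\rest(\nu+1)]$, and $\R_\nu$ is the set of reals of $W_\nu$. Note that $\R_\nu$ is countable in $W_{2^\nu}$.
\item For a limit cardinal $\alpha\leq\kappa$, $\R_{<\alpha}=\bigcup_{\nu<\alpha}\R_\nu$. We set $\R^*=\R_{<\kappa}$.
\item $D=D(V,\kappa)=L(\Gamma,\R^*)$, where $\Gamma$ consists of all $B\subseteq\R^*$ in $V(\R^*)$ such that $L(B,\R^*)\models\AD^+$. We write $\Theta$ for $\Theta^D$.
\end{parts}
\end{notation}

Besides textbook facts, we rely on the following three theorems.

\begin{theorem}[Woodin; see \cite{St,Woo}]\label{DMT}
The reals of $D$ are $\R^*$, and $D\models\AD^+$.
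A set $B\subseteq\R^*$ belongs to $D$ and is Suslin and co-Suslin there if and only if, for some $\nu$, there are trees $T,T'\in W_\nu$ with $B=p[T]\cap\R^*=\R^*\setminus p[T']$.
\end{theorem}

\begin{theorem}[Martin, Steel, Woodin; see \cite{Lar}]\label{ADR}
Under $\AD^++V=L(\mathcal P(\R))$, the following are equivalent:
\begin{parts}
\item $\AD_\R$,
\item every set of reals is Suslin,
\item every Suslin set is co-Suslin,
\item there is no $A\subseteq\R$ such that every set of reals is ordinal definable from $A$ and a real.
\end{parts}
\end{theorem}

The P-ideal dichotomy $\PID$ concerns ideals $\mathcal I$ of countable subsets of a set $Y$ which contain the finite sets and are $\sigma$-directed under inclusion modulo finite.
It says that either some uncountable subset of $Y$ has all its countable subsets in $\mathcal I$, or $Y$ is a countable union of sets that have no infinite subset in $\mathcal I$.

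A model $M\prec H(\lambda)$ of size $\omega_1$ is \emph{internally club} if it is the union of a continuous increasing chain of countable sets that belong to $M$.
It is \emph{guessing} if the following holds: whenever $Z\subseteq Y\cap M$ for some $Y\in M$, and $Z\cap x\in M$ for all countable $x\in M$, there is $Z^*\in M$ with $Z^*\cap M=Z$.

\begin{theorem}\label{PFA}
Assume $\PFA$. Then
\begin{parts}
\item (Todor\v cevi\'c \cite{Tod}) $\PID$ holds,
\item (Viale and Wei\ss\ \cite{VW}; see also \cite{Via12}) for every sufficiently large regular $\lambda$, there are stationarily many internally club guessing models $M\prec H(\lambda)$ of size $\omega_1$.
\end{parts}
\end{theorem}

\section{Invariant Families}\label{sec:inv}

\begin{declaration}
Until the end of Section \ref{sec:tree}, we suppose that
\begin{parts}
\item $\ZFC$ holds and $\kappa$ is a limit of Woodin cardinals,
\item $G\subseteq\PP$ is generic over $V$,
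\item $D$ does not satisfy $\AD_\R$.
\end{parts}
\end{declaration}

Clubs, cofinalities and $\PFA$ are of use to us only in $V$.
We therefore need a way to recognize that an object defined in $V[G]$ belongs to $V$.

\begin{definition}
For $p\in\PP$, let $G_p$ be the generic obtained by overwriting $G$ with $p$.
A name is \emph{invariant} if it is forced to have the same value at $G$ and at every $G_p$.
It is \emph{$\nu$-invariant} if this is forced for those $p$ whose coordinates all lie above $\nu$.
An object of $V[G]$ is invariant, or $\nu$-invariant, if it has such a name.
\end{definition}

\begin{lemma}\label{hom}
\begin{parts}
\item The elements of $V$, the sequence $(\R_\nu:\nu<\kappa)$ and the set $\Gamma$ are invariant. The elements of $W_\nu$ are $\nu$-invariant.
\item An object definable in $V[G]$ from invariant objects is invariant, and similarly for $\nu$-invariance.
\item An invariant subset of $V$ belongs to $V$. A $\nu$-invariant subset of $W_\nu$ belongs to $W_\nu$.
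\end{parts}
\end{lemma}
\begin{proof}
The generics $G$ and $G_p$ give the same models $V[G]$ and $W_\nu$.
This yields (a) and (b).
Since $p\in G_p$, a statement about invariant objects is decided by the trivial condition.
Likewise, a statement about $\nu$-invariant objects is decided by $G\rest(\nu+1)$.
This yields (c).
\end{proof}

We will use this lemma constantly, often without mention.

\begin{definition}
A \emph{$\nu$-preimage} of $B\subseteq\R^*$ is a set $f^{-1}(B)$ or $f^{-1}(\neg B)$, where $f$ is a Lipschitz map coded in $\R_\nu$.
A \emph{${<}\alpha$-preimage} is a $\nu$-preimage for some $\nu<\alpha$.
Let $\sigma=\R_{<\alpha}$ and $\nu<\alpha$.
\begin{parts}
\item The \emph{trace} of $B$ on $\sigma$ is $B\cap\sigma$.
\item $C\leq_\nu B$ \emph{on} $\sigma$ iff $C$ agrees on $\sigma$ with a $\nu$-preimage of $B$.
\item $C\leq B$ \emph{on} $\sigma$ iff $C\leq_\nu B$ on $\sigma$ for some $\nu<\alpha$.
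\end{parts}
The relations $\equiv_\nu$, $\equiv$ and $<$ are derived as usual.
We omit ``on $\sigma$'' when $\sigma=\R^*$.
\end{definition}

The sets of reals of $D$ are prewellordered by $\leq$.
The following lemma is what allows us to treat the case of $\LSA$ together with the others.

\begin{lemma}\label{param}
There are $A\in D$ and $\nu_0<\kappa$ such that
\begin{parts}
\item every set of reals of $D$ is ordinal definable in $D$ from $A$ and a real,
\item $A$ is a $\nu_0$-invariant set of reals,
\item the family $\cA$ of all $\nu_0$-preimages of $A$ is invariant.
\end{parts}
\end{lemma}
\begin{proof}
\begin{steps}
\item By Theorem \ref{ADR}, some set of reals satisfies (a).
Let $\beta$ be its rank in $\leq$.
Then every set of rank $\beta$ satisfies (a).
Our set lies in $V(\R^*)$, so it has the form $A(x)$, where $x\in\R_\eta$ for some $\eta<\kappa$, and the map $x\mapsto A(x)$ is defined in $V[G]$ from $\R^*$ and an element of $V$.
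Let $\QQ=\Col(\omega,\eta)$ and let $\dot x$ be a $\QQ$-name for $x$.

\item\label{absorb} We recall the absorption property of the collapse.
If $k\in W_\mu$ is generic over $V$ for a poset of size less than $\mu$, then there is a $G'\subseteq\PP$, generic over $V[k]$, which agrees with $G$ above $\mu$ and satisfies $V[k][G'\rest(\mu+1)]=W_\mu$.
By homogeneity, a statement about $k$, $\R_\mu$, $\R^*$ and elements of $V$ is then true in $V[G]$ if and only if some condition in $k$ forces it.
In particular, some $p\in\QQ$ forces that $A(\dot x)$ is a set in $D$ of rank $\beta$.

\item Let $\nu=2^\eta$, and let $h_0,h_1\in W_\nu$ be mutually $\QQ$-generic over $V$ with $p\in h_0\cap h_1$.
The sets $A(\dot x_{h_0})$ and $A(\dot x_{h_1})$ have the same rank, so $A(\dot x_{h_0})\equiv_{\nu_0}A(\dot x_{h_1})$ for some $\nu_0\geq2^\nu$.
Let $(p_0,p_1)\leq(p,p)$ in $h_0\times h_1$ force this.

\item Let $\cH$ be the set of all $h\in W_\nu$ which are $\QQ$-generic over $V$ and contain $p_0$.
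This set is invariant.
Choose $h^*\in W_{\nu_0}$ which is $\QQ$-generic over $W_\nu$ and contains $p_1$.
For each $h\in\cH$, step \ref{absorb} applied to $h\times h^*$ gives $A(\dot x_h)\equiv_{\nu_0}A(\dot x_{h^*})$.

\item Hence the family of $\nu_0$-preimages of $A(\dot x_h)$ is the same for all $h\in\cH$, and so it is invariant.
The set $A=A(\dot x_{h_0})$ is as required.\qedhere
\end{steps}
\end{proof}

We fix $A$, $\nu_0$ and $\cA$ as in the lemma.

\begin{notation}
Let $O(\xi,B,z)$ be the $\xi$th set of reals in the canonical wellordering of the sets which are ordinal definable in $D$ from $B$ and $z$, or $\emptyset$ if there is no such set.
We let $\xi$ range below a fixed, sufficiently large ordinal.
For $\nu\geq\nu_0$, set
\[
\cF(\nu,\xi)=\{O(\xi,B,z):B\in\cA,\ z\in\R_\nu\},\qquad
\cO_\nu=\bigcup_\xi\cF(\nu,\xi),\qquad
\cO_{<\alpha}=\bigcup_{\nu_0\leq\nu<\alpha}\cO_\nu.
\]
A \emph{$\nu$-enumeration} of a family is a surjection from $\omega$ onto it which is ordinal definable in $D$ from $A$ and a real in $\R_\nu$.
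\end{notation}

Being ordinal definable in $D$ from $A$ and a real in $\R_\nu$ is the same as being so from a member of $\cA$ and a real in $\R_\nu$.
Thus $\cO_\nu$ consists of the sets of reals with this property, and each of them is $\nu$-invariant.
The map $(\nu,\xi)\mapsto\cF(\nu,\xi)$ is invariant.

\begin{lemma}\label{enum}
Let $\nu\geq\nu_0$.
\begin{parts}
\item The families $\cA$ and $\cF(\nu,\xi)$ have $2^\nu$-enumerations.
\item The set of $\nu$-enumerations of an invariant family is invariant. If $e$ and $e'$ are two of them, then $e'=e\circ\pi$ for some $\pi\in\R_\nu$.
\end{parts}
\end{lemma}
\begin{proof}
For (a), use a real in $\R_{2^\nu}$ that enumerates $\R_\nu$.
The first part of (b) follows from the preceding remark.
For the second, let $\pi(n)$ be the least $m$ with $e(m)=e'(n)$.
Then $\pi$ is $\nu$-invariant, so $\pi\in W_\nu$.
\end{proof}

\section{Determinacy of Traces}\label{sec:det}

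Let $\sigma$ be a Turing ideal.
A strategy \emph{wins on} $\sigma$ if it belongs to $\sigma$ and defeats every play of the opponent that lies in $\sigma$.
A game is \emph{determined on} $\sigma$ if one of the players has such a strategy.
At most one of them does.
A strategy that wins on $\sigma$ also wins on every smaller Turing ideal to which it belongs.

\begin{lemma}\label{KW}
Work in $D$, and let $(B_\xi)_\xi$ be a wellordered family of sets of reals.
Then there is a real $t$ such that every $B_\xi$ is determined on every Turing ideal containing $t$.
\end{lemma}
\begin{proof}
Suppose not.
For each $t$, let $\xi(t)$ be the least $\xi$ such that $B_\xi$ is undetermined on some Turing ideal containing $t$.
If $t\leq_Tt'$, then $\xi(t)\leq\xi(t')$.
Consider the game in which I plays $a$ and $x$, II plays $b$ and $y$, and I wins iff $x\oplus y\in B_{\xi(a\oplus b\oplus x\oplus y)}$.
Let $\tau$ be a winning strategy for one of the players, and let $\sigma\ni\tau$ be an ideal on which $B_{\xi(\tau)}$ is undetermined.
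Then $\xi(t)=\xi(\tau)$ for all $t\in\sigma$ with $\tau\leq_Tt$.
Let the winner follow $\tau$, pretending that the auxiliary real of the opponent is $\tau$.
This strategy wins the game $B_{\xi(\tau)}$ on $\sigma$, a contradiction.
\end{proof}

\begin{definition}
A strong limit cardinal $\alpha\in(\nu_0,\kappa]$ is \emph{good} iff every set in $\cO_{<\alpha}$ is determined on $\R_{<\alpha}$.
\end{definition}

\begin{lemma}\label{club}
The cardinal $\kappa$ is good.
If $\cof(\kappa)>\omega$, then some club of $\kappa$ in $V$ consists of good cardinals.
\end{lemma}
\begin{proof}
The first claim is $\AD$ in $D$.
Each $\cO_\nu$ is wellorderable in $D$, since its members are ordinal definable from $A$ and a single real.
Let $g(\nu)$ be the least $\mu$ such that $\R_\mu$ contains a real $t$ as in Lemma \ref{KW} for $\cO_\nu$.
The function $g$ is monotone and invariant, so it is in $V$.
Every strong limit cardinal above $\nu_0$ that is closed under $g$ is good.
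\end{proof}

\begin{declaration}
For the rest of this section, $\alpha$ is good and $\sigma=\R_{<\alpha}$.
\end{declaration}

In the Lipschitz game $L(C,C')$, I plays $x$, II plays $y$, and II wins iff $x\in C\Leftrightarrow y\in C'$.
Since these games are determined on $\sigma$ for $C,C'\in\cO_{<\alpha}$, the relation ``$\leq$ on $\sigma$'' is a total preorder of $\cO_{<\alpha}$.

\begin{definition}
\begin{parts}
\item A family of sets of reals is \emph{$\alpha$-small} iff there are $B\in\cO_{<\alpha}$ and $\nu<\alpha$ such that every member agrees on $\sigma$ with a $\nu$-preimage of $B$.
\item A cardinal $\mu<\alpha$ \emph{settles} a family iff for all members $C,C'$, each of the games $L(C,C')$ and $L(C,\neg C')$ has a strategy in $\R_\mu$ that wins it on $\sigma$ for one of the players.
\end{parts}
\end{definition}

By Lemma \ref{enum}(a), $\cF(\nu,\xi)$ is $\alpha$-small for $\nu<\alpha$.
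The union of two $\alpha$-small families is $\alpha$-small, and so is the family of all $\nu$-preimages of members of an $\alpha$-small family.
If $\mu$ settles a family and $\alpha'\in(\mu,\alpha]$ is a limit cardinal, then for all members $C,C'$,
\begin{equation}\label{abs}
C\leq C'\text{ on }\sigma\iff C\leq_\mu C'\text{ on }\sigma\iff C\leq C'\text{ on }\R_{<\alpha'}.
\end{equation}

\begin{lemma}\label{bound}
Every $\alpha$-small family is settled by some $\mu<\alpha$.
\end{lemma}
\begin{proof}
Let $B$ and $\nu$ witness smallness, with $B\in\cO_\nu$.
Using a real in $\R_{2^\nu}$, list the Lipschitz games between $\nu$-preimages of $B$ as $(L_n:n<\omega)$.
The set of $n$ for which II wins $L_n$ on $\sigma$ is $2^\nu$-invariant, so it is coded by a real in $\sigma$.
Consider the following game.
The first player names $n$, and then the two play $L_n$, with the second player taking the side that wins $L_n$ on $\sigma$.
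The payoff set is in $\cO_{<\alpha}$.
The first player cannot win on $\sigma$, since any strategy of his names some $n$ and is then defeated by a play in $\sigma$.
So the second player has a strategy that wins on $\sigma$.
It lies in some $\R_\mu$ with $\mu<\alpha$, and it computes the required strategies for all $L_n$.
\end{proof}

\begin{lemma}\label{wf}
Suppose that $\cof(\alpha)>\omega$.
Then ``$\leq$ on $\sigma$'' is a prewellordering of $\cO_{<\alpha}$ in $V[G]$.
\end{lemma}
\begin{proof}
All comparisons are made on $\sigma$.
\begin{steps}
\item Suppose not, and let $\cK$ be the set of those members of $\cO_{<\alpha}$ that lie above an infinite strictly descending sequence.
Fix $\nu<\alpha$ and $\xi$ such that $\cF(\nu,\xi)$ meets $\cK$.
For $\mu<\alpha$, let $\cK_\mu$ consist of the members of $\cK$ which are $\mu$-preimages of members of $\cF(\nu,\xi)$.
The sequence $(\cK_\mu)_\mu$ is invariant, and its union has no least element.

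\item Some $\cK_\mu$ contains an infinite descending sequence.
Otherwise, each $\cK_\mu$ has a least element.
Then the map sending $\mu$ to the least $\mu'$ such that $\cK_{\mu'}$ has a strictly smaller element is defined everywhere, and it belongs to $V$.
Its first $\omega$ iterates of any point are bounded by some $\mu<\alpha$, and this $\cK_\mu$ has a descending sequence after all.

\item The family $\cK_\mu$ is $\alpha$-small.
Take $\mu'<\alpha$ that settles it and is so large that its members agree on $\sigma$ with $\mu'$-preimages of one $B\in\cO_{\mu'}$.
The induced order on the codes of these preimages belongs to $W_{\mu'}$, and it is illfounded there by absoluteness.
So we can find a descending sequence $(C_n:n<\omega)$ in $\cO_{<\alpha}$, together with strategies $\tau_n^0,\tau_n^1$ for I, such that the sequence of strategies is coded in $\sigma$ and for all $y\in\sigma$,
\[
\tau_n^0(y)\in C_n\Leftrightarrow y\in C_{n+1},\qquad
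\tau_n^1(y)\in C_n\Leftrightarrow y\notin C_{n+1}.
\]

\item For $x\in2^\omega$, there are unique reals $y_n(x)$ such that $y_n(x)=\tau_n^{x(n)}(y_{n+1}(x))$ for all $n$.
The set $F=\{x:y_0(x)\in C_0\}$ is in $\cO_{<\alpha}$.
If $x,x'\in\sigma$ differ at exactly one coordinate, then exactly one of them is in $F$.

\item The Banach--Mazur game for $F$ is determined on $\sigma$.
Play against the winning strategy on two boards, first creating a difference at one coordinate and then copying its moves from each board to the other.
The two outcomes are in $\sigma$, differ at exactly one coordinate, and lie on the same side of $F$.
This is a contradiction.\qedhere
\end{steps}
\end{proof}

\section{Counting Traces}\label{sec:count}

\begin{declaration}
In this section, we suppose in addition that $\PID$ holds in $V$.
\end{declaration}

\begin{definition}
For good $\alpha$, let $\xi\approx_\alpha\zeta$ iff for all $B\in\cA$, the sets $O(\xi,B,0)$ and $O(\zeta,B,0)$ agree on $\R_{<\alpha}$.
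\end{definition}

The sequence of these equivalence relations is invariant, so it belongs to $V$.

\begin{proposition}\label{count}
Suppose that $\alpha$ is good and $\cof(\alpha)=\omega$.
Then $\approx_\alpha$ has at most $\alpha$ classes in $V$.
\end{proposition}
\begin{proof}
Let $\sigma=\R_{<\alpha}$ and $\nu_1=2^{\nu_0}$.
\begin{steps}
\item Fix a $\nu_1$-enumeration $e$ of $\cA$, and let $J_\xi\in\cO_{\nu_1}$ be the join of the sets $O(\xi,e(n),0)$.
Then $\xi\approx_\alpha\zeta$ iff $J_\xi\cap\sigma=J_\zeta\cap\sigma$.
Fix in $V$ an increasing sequence $(\mu_n:n<\omega)$ cofinal in $\alpha$, with $\mu_0\geq\nu_1$.
Put $\xi\preceq_n\zeta$ iff $J_\xi\leq_{\mu_n}J_\zeta$ on $\sigma$.
By Lemma \ref{enum}(b), this does not depend on $e$.
So the sequence $(\preceq_n:n<\omega)$ is in $V$.
Its union $\preceq$ is a total preorder.

\item For fixed $n$ and $\zeta$, the set of $\approx_\alpha$-classes which are $\preceq_n\zeta$ is countable in $W_{2^{\mu_n}}$.
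So it has size less than $\alpha$ in $V$, and $\zeta$ has at most $\alpha$ classes of $\preceq$-predecessors.

\item Suppose that there are more than $\alpha$ classes.
Then $V$ contains a strictly $\preceq$-increasing sequence $(\xi_i:i<\alpha^+)$.
Let
\[K(n,i)=\{j<i:\xi_j\preceq_n\xi_i\}.\]
These sets have size less than $\alpha$, they increase with $n$, and $\bigcup_nK(n,i)=i$.

\item\label{coh} \textbf{Claim.} For all $i,k<\alpha^+$ and $n<\omega$, there is $m$ such that $K(n,k)\cap i\subseteq K(m,i)$.

Let $\mu_m$ settle the family consisting of $J_{\xi_i}$ and the $\mu_n$-preimages of $J_{\xi_k}$.
If $j\in K(n,k)\cap i$, then $J_{\xi_j}$ agrees on $\sigma$ with a member of this family and is $\leq J_{\xi_i}$ on $\sigma$.
By \eqref{abs}, $j\in K(m,i)$.

\item Work in $V$.
Let $\mathcal I$ consist of the countable $x\subseteq\alpha^+$ that have finite intersection with every $K(n,k)$.
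By step \ref{coh}, a countable $x\subseteq i$ is in $\mathcal I$ as soon as it has finite intersection with each $K(n,i)$.
So if $x_n\in\mathcal I$ and $x_n\subseteq i$ for all $n$, then $\bigcup_n(x_n\setminus K(n,i))$ is in $\mathcal I$ and almost contains each $x_n$.
Hence $\PID$ applies to $\mathcal I$.

\item A set of size $\omega_1$ is contained in some $i<\alpha^+$, so it has infinite intersection with some $K(n,i)$.
This rules out the first alternative of $\PID$.
So some unbounded $Y\subseteq\alpha^+$ has no infinite subset in $\mathcal I$.
Choose $i$ with $|Y\cap i|=\alpha$, and choose distinct $j_n\in(Y\cap i)\setminus K(n,i)$.
Then $\{j_n:n<\omega\}\in\mathcal I$, a contradiction.\qedhere
\end{steps}
\end{proof}

\begin{corollary}\label{sing}
If $\kappa$ is singular, then $\Theta<\kappa^+$.
\end{corollary}
\begin{proof}
By Lemma \ref{param}(a), every ordinal below $\Theta$ is the length of a prewellordering that is ordinal definable in $D$ from $A$ alone.
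So it suffices to show that $\approx_\kappa$ has at most $\kappa$ classes.
If $\cof(\kappa)=\omega$, this is Proposition \ref{count}.

Suppose that $\cof(\kappa)>\omega$, and work in $V$.
Let $(\alpha_i:i<\cof(\kappa))$ be a continuous cofinal sequence of good cardinals below $\kappa$, and let $S$ be the set of indices of cofinality $\omega$.
For $i\in S$, number the $\approx_{\alpha_i}$-classes by ordinals below $\alpha_i$, and let $f_\xi(i)$ be the number of the class of $\xi$.
By Fodor's Lemma, $f_\xi$ is bounded below $\kappa$ on some stationary $S_\xi\subseteq S$.
If $f_\xi\rest S_\xi=f_\zeta\rest S_\zeta$, then $\xi\approx_{\alpha_i}\zeta$ for unboundedly many $i$, and so $\xi\approx_\kappa\zeta$.
Since $\kappa$ is a strong limit, there are only $\kappa$ bounded partial functions from $\cof(\kappa)$ to $\kappa$.
\end{proof}

\section{Hulls and Their Lower Parts}\label{sec:hulls}

\begin{declaration}
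Until the end of Section \ref{sec:tree}, we suppose in addition that $\kappa$ is regular.
\end{declaration}

So $\kappa$ is inaccessible, $\PP$ is $\kappa$-c.c., and $\R^*$ is the set of all reals of $V[G]$.
We now enlarge the collection of sets of reals of $D$ to a pointclass which is closed under gluing.

\begin{definition}
The \emph{envelope} $\cE$ consists of those $E\subseteq\R^*$ for which there is $\nu\geq\nu_0$ such that
\begin{parts}
\item $E$ is $\nu$-invariant,
\item for every $\mu<\kappa$, $E$ agrees on $\R_\mu$ with some member of $\cO_\nu$.
\end{parts}
\end{definition}

The envelope is invariant.
It is closed under complements, finite joins and continuous preimages.
We do not claim that it is contained in $D$.

\begin{definition}
Fix a sufficiently large regular $\chi$.
A \emph{hull} is a set $X\prec H(\chi)$ in $V$ such that $|X|<\kappa$, $\alpha_X:=X\cap\kappa$ is an ordinal, and $X$ contains the \emph{basic parameters}.
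These are $\kappa$, $\nu_0$, the club from Lemma \ref{club}, invariant names for $\cE$ and for the map $(\nu,\xi)\mapsto\cF(\nu,\xi)$, and the set of pairs $(\nu,\dot E)$ such that $\dot E\in H(\kappa^+)$ is a $\nu$-invariant name.
We write $\sigma_X=\R_{<\alpha_X}$ and $\cE_X=\cE\cap X[G]$.
\end{definition}

If $X$ is a hull, then $\alpha_X$ is good and $V_{\alpha_X}\subseteq X$.
Moreover, $X[G]\prec H(\chi)[G]$, $X[G]\cap V=X$ and $X[G]\cap\R^*=\sigma_X$.

\begin{lemma}\label{hull}
\begin{parts}
\item The map $X\mapsto\cE_X$ is invariant.
\item Each member of $\cE_X$ agrees on $\sigma_X$ with a member of $\cO_{<\alpha_X}$.
\item For $E,E'\in\cE_X$, we have $E=E'$ iff they agree on $\sigma_X$, and $E\leq E'$ iff $E\leq E'$ on $\sigma_X$.
\item The relation $\leq$ prewellorders $\cE$, and there is no largest element.
\end{parts}
\end{lemma}
\begin{proof}
By elementarity, each $E\in\cE_X$ has a $\nu$-invariant name $\dot E\in X$ with $\nu<\alpha_X$.
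For such a name, $\dot E_{G_p}=\dot E_{G_{p\rest(\nu+1)}}\in X[G]$ for all $p$.
This proves (a).
Clauses (b) and (c) also follow from elementarity.

Every countable sequence from $\cE$ belongs to $X[G]$ for some hull $X$ with $\cof(\alpha_X)>\omega$.
So (b), (c) and Lemma \ref{wf} show that $\leq$ prewellorders $\cE$.
Finally, let $f_x$ be the Lipschitz map coded by $x$.
For $E\in\cE$, the set
\[\{0^\frown x:f_x(x)\notin E\}\cup\{1^\frown x:f_x(x)\in E\}\]
is in $\cE$ and is not $\leq E$.
\end{proof}

\begin{notation}\label{G}
Let $\rk$ be the rank function of $(\cE,\leq)$ and let $\Theta^*$ be its length.
For each $\beta<\Theta^*$, we choose in $V$ a cardinal $\nu(\beta)$ and a $\nu(\beta)$-invariant name $\dot E_\beta$ which is forced to denote a member of $\cE$ of rank $\beta$.
The family
\[\cG_\beta=\{(\dot E_\beta)_{G_p}:p\in\PP\}\]
is invariant and countable in $V[G]$.
Since $\kappa=\omega_1^{V[G]}$, we may increase $\nu(\beta)$ so that the members of $\cG_\beta$ are pairwise $\equiv_{\nu(\beta)}$.
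From now on, this sequence of choices is one of the basic parameters.
\end{notation}

We think of the traces of members of $\cO_{<\alpha_X}$ on $\sigma_X$ as the lower part of $X$.

\begin{definition}
Let $X$ be a hull.
A set $B\in\cO_{<\alpha_X}$ is \emph{new for} $X$ iff it agrees on $\sigma_X$ with no member of $\cE_X$.
The hull $X$ is \emph{full} iff no set is new for it.
\end{definition}

Since $\cE_X$ is closed under ${<}\alpha_X$-preimages, $B\in\cO_{<\alpha_X}$ is new for $X$ if and only if $E<B$ on $\sigma_X$ for all $E\in\cE_X$.

\begin{notation}
Suppose that among the sets new for $X$, there is a least one with respect to $\leq$ on $\sigma_X$.
Let $(\nu,\xi)$ be lexicographically least such that $\cF(\nu,\xi)$ contains such a set.
We let $\cM(X)$ consist of the least new sets in $\cF(\nu,\xi)$.
We let $\nu(X)$ be the least $\mu\geq\nu$ such that the members of $\cM(X)$ are pairwise $\equiv_\mu$ on $\sigma_X$.
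\end{notation}

By Lemma \ref{bound}, $\nu(X)<\alpha_X$.
The maps $X\mapsto\cM(X)$ and $X\mapsto\nu(X)$ are invariant.
By Lemma \ref{wf}, they are defined at every hull $X$ which is not full and satisfies $\cof(\alpha_X)>\omega$.

\section{Gluing Lower Parts}\label{sec:glue}

We show that $\PFA$ provides full hulls which are closed under $\omega$-sequences in $V$.
The argument depends on the cofinality of $\Theta^*$.
If it is small, a countable join suffices and $\PFA$ is not needed.

\begin{proposition}\label{small}
Suppose that $\cof(\Theta^*)<\kappa$.
Then every $a\in H(\chi)$ belongs to a full hull $X$ with $X^\omega\subseteq X$.
\end{proposition}
\begin{proof}
\begin{steps}
\item Let $\rho=\cof(\Theta^*)$, let $(\beta_i:i<\rho)\in V$ be cofinal in $\Theta^*$, and let $\nu<\kappa$ bound $\rho$ and all $\nu(\beta_i)$.
Using an enumeration of $\rho$ in $W_\nu$, list the sets $(\dot E_{\beta_i})_G$ as $(E_n:n<\omega)$, and let $J$ be their join.
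Then $J$ is $\nu$-invariant.
Since $J$ is an upper bound for $\cE$, we have $J\notin\cE$.

\item Let $X$ be a hull with $X^\rho\subseteq X$ which contains $a$, $\nu$, $(\beta_i:i<\rho)$ and a name for $J$.
Then $\cof(\alpha_X)>\rho$.
Suppose that $X$ is not full, and fix $B\in\cM(X)$.

\item For $i<\rho$, let $\mu_i<\alpha_X$ be least such that some member of $\cG_{\beta_i}$ is $\leq_{\mu_i}$ some member of $\cM(X)$ on $\sigma_X$.
This sequence is in $V$.
So some $\mu<\alpha_X$ bounds $\nu$, $\nu(X)$ and all $\mu_i$.
Then $E_n\leq_\mu B$ on $\sigma_X$ for all $n$.

\item The relation between $n$ and the reductions in $\R_\mu$ that witness this is $\mu$-invariant.
So we can choose a sequence of reductions in $W_\mu$.
It follows that $J$ agrees on $\sigma_X$ with a member of $\cO_\mu$.

\item In particular, for every $\mu'\in X\cap\kappa$, the set $J$ agrees on $\R_{\mu'}$ with a member of $\cO_\mu$.
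By elementarity, this holds for every $\mu'<\kappa$.
So $J\in\cE$, a contradiction.\qedhere
\end{steps}
\end{proof}

For the other case, we need some notation for the objects that will be glued.
Let $Y\prec H(\chi)$ have size at most $\omega_1$ and contain the basic parameters.
We set $\alpha(Y)=\sup(Y\cap\kappa)$ and
\[\hat Y=\{f(\xi):f\in Y\text{ is a function on }\kappa\text{ and }\xi<\alpha(Y)\}.\]
Since $\kappa$ is regular, $\hat Y$ is a hull, and $\alpha_{\hat Y}=\alpha(Y)$.

\begin{definition}\label{suit}
Let $\gamma<\kappa$ be good.
A countable $N\prec H(\chi)$ containing the basic parameters is \emph{$\gamma$-suitable} iff $\cM(\hat N)$ is defined and $\nu(\hat N)<\gamma<\alpha(N)$.
For such $N$ and $N'$,
\begin{parts}
\item $\cN_\gamma(N)$ is the set of traces on $\sigma_{\hat N}$ of the ${<}\gamma$-preimages of members of $\cM(\hat N)$,
\item $N\sqsubseteq_\gamma N'$ iff $\alpha(N)\leq\alpha(N')$ and $\cN_\gamma(N)=\{c\cap\sigma_{\hat N}:c\in\cN_\gamma(N')\}$,
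\item $K_\gamma(N)=\{\rk(E):E\in\cE_{\hat N},\ E\cap\sigma_{\hat N}\in\cN_\gamma(N)\}$.
\end{parts}
\end{definition}

By invariance, $V$ contains the suitability relation, the relation $\sqsubseteq$ and the function $K$, with $\gamma$ as an additional argument.
Any one member of $\cM(\hat N)$ generates $\cN_\gamma(N)$, and $\R_{<\gamma}$ is countable in $W_\gamma$.
So $K_\gamma(N)$ is countable in $W_\gamma$, and $|K_\gamma(N)|\leq\gamma$ in $V$.

\begin{proposition}\label{large}
Suppose that $\PFA$ holds and that $\cof(\Theta^*)\geq\kappa$.
Then every $a\in H(\chi)$ belongs to a full hull $X$ with $X^\omega\subseteq X$.
\end{proposition}
\begin{proof}
\begin{steps}
\item Let $\lambda\gg\chi$, and let $M\prec H(\lambda)$ be an internally club guessing model of size $\omega_1$.
We require that $M$ contains $a$, $H(\chi)$, the basic parameters, and the three objects of $V$ that come from Definition \ref{suit}.
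Write $M\cap H(\chi)$ as the union of a continuous chain $(N_i:i<\omega_1)$ of countable elementary submodels of $H(\chi)$, each of which is in $M$ and contains the basic parameters.
Let
\[X_i=\hat N_i,\quad\alpha_i=\alpha(N_i),\quad\sigma_i=\sigma_{X_i},\quad X=\bigcup_iX_i,\quad\alpha=\alpha_X,\quad\sigma=\sigma_X.\]
Then $X$ is a hull, $a\in X$, and $\cof(\alpha)=\omega_1$.
A countable subset of $X$ is contained in some $X_i\in M$.
The set $X_i^\omega$ belongs to $X$ and has size less than $\kappa$, so it is a subset of $X$.
Thus $X^\omega\subseteq X$.

\item Suppose toward a contradiction that $X$ is not full, and fix $B\in\cM(X)$.
Since $\cof(\Theta^*)\geq\kappa$, the set $N_i\cap\Theta^*$ is cofinal in $X_i\cap\Theta^*$.
So each member of $\cE_{X_i}$ is a ${<}\alpha_i$-preimage of a member of $\cG_\beta$, for every sufficiently large $\beta\in N_i\cap\Theta^*$.

\item\label{same} For $\nu<\alpha$ and $\beta\in M\cap\Theta^*$, the family of $\nu$-preimages of members of $\cM(X)\cup\cG_\beta$ is $\alpha$-small.
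Let $h(\nu,\beta)<\alpha$ be the least cardinal that settles it.
The function $h$ is invariant, so it is in $V$.
Hence there is in $V$ a club $I\subseteq\omega_1$ of limit ordinals such that for all $i\in I$,
\[\nu(X)<\alpha_i\quad\text{and}\quad h(\nu,\beta)<\alpha_i\text{ for all }\nu,\beta\in N_i.\]
Let $i\in I$, and let each of $C$ and $C'$ be a ${<}\alpha_i$-preimage of $B$ or a member of $\cE_{X_i}$.
By \eqref{abs}, $C\leq C'$ on $\sigma$ iff $C\leq C'$ on $\sigma_i$.
If these hold, then some reduction coded in $\sigma_i$ works on all of $\sigma$.

\item For $i\in I$, step \ref{same} shows that $B$ is new for $X_i$.
It also shows that the ${<}\alpha_i$-preimages of $B$ are prewellordered on $\sigma_i$, since they are so on $\sigma$.
Therefore $\cM(X_i)$ is defined, and its members are equivalent on $\sigma_i$ to a ${<}\alpha_i$-preimage of $B$.

Let $\gamma_i<\alpha_i$ be the least cardinal $\geq\nu(X),\nu(X_i)$ such that some $\gamma_i$-preimage of a member of $\cM(X)$ is $\equiv_{\gamma_i}$ on $\sigma_i$ to a member of $\cM(X_i)$.
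The sequence $(\gamma_i:i\in I)$ is in $V$.
By Fodor's Lemma, there are $l\in I$ and an unbounded $S\subseteq I\setminus(l+1)$ such that $\gamma_i<\alpha_l$ for all $i\in S$.
Set $\gamma=\alpha_l$.
Then $\gamma\in M$, and $N_i$ is $\gamma$-suitable for all $i\in S$.

\item\label{star} Let $\cN$ be the family of ${<}\gamma$-preimages of $B$.
The set of their traces on $\sigma$ does not depend on the choice of $B\in\cM(X)$, so it is invariant.
For $i\in S$, fix $C_i\in\cN$ which is equivalent on $\sigma_i$ to the members of $\cM(X_i)$, by reductions coded in $\R_{<\gamma}$.

\textbf{Claim.} $\cN_\gamma(N_i)=\{C\cap\sigma_i:C\in\cN,\ C\leq C_i\text{ on }\sigma\}$.

The left side is the set of traces of ${<}\gamma$-preimages of $C_i$, so it is contained in the right side.
Conversely, suppose that $C\in\cN$ and $C\leq C_i$ on $\sigma$.
By step \ref{same} applied to $l$, there is a reduction coded in $\R_{<\gamma}$.
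This proves the claim.

\item \textbf{Case I.} For unboundedly many $i\in S$, $C_i\equiv B$ on $\sigma$.

Let $Z$ be the set of $\gamma$-suitable $N\in M$ such that $\cN_\gamma(N)=\{C\cap\sigma_{\hat N}:C\in\cN\}$.
By invariance, $Z\in V$.
By step \ref{star}, $N_i\in Z$ for unboundedly many $i$.
If $x\in M$ is countable, choose such an $i$ with $x\cap H(\chi)\subseteq N_i$.
Then
\[Z\cap x=\{N\in x:N\text{ is $\gamma$-suitable and }N\sqsubseteq_\gamma N_i\}\in M.\]
So there is $Z^*\in M$ with $Z^*\cap M=Z$.
By the elementarity of $M$, the set $Z^*$ consists of $\gamma$-suitable models, any two of them are $\sqsubseteq_\gamma$-comparable, and $\bigcup Z^*=H(\chi)$.

\item We continue with Case I.
Call $c\in\cN_\gamma(N)$ a \emph{generator} if every member of $\cN_\gamma(N)$ is the trace of a ${<}\gamma$-preimage of $c$.
Generators exist, and if $N\sqsubseteq_\gamma N'$, then generators for $N'$ restrict to generators for $N$.
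So the pairs $(\alpha(N),c)$, where $N\in Z^*$ and $c$ is a generator for $N$, form a tree of height $\kappa$ under restriction.

Each node is described by $N$ and finitely many reals from $\R_{<\gamma}$.
The relations between these descriptions are $\gamma$-invariant.
So $W_\gamma$ contains a copy of the tree, and its levels are countable there.
As $\kappa$ is regular and greater than $\omega_1$ in $W_\gamma$, Kurepa's lemma on trees with small levels gives a cofinal branch in $W_\gamma$.

Let $E\subseteq\R^*$ be the union of the generators on this branch.
Then $E$ is $\gamma$-invariant, and it agrees with a member of $\cO_\gamma$ on each $\R_\mu$.
So $E\in\cE$.
Some $N\in Z^*$ contains a name for $E$, and then $E\in\cE_{\hat N}$.
But $E\cap\sigma_{\hat N}$ is a generator for $N$, so the members of $\cM(\hat N)$ are $\leq E$ on $\sigma_{\hat N}$.
This is impossible, since they are new for $\hat N$.

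\item \textbf{Case II.} For all sufficiently large $i\in S$, $C_i<B$ on $\sigma$.

Remove the smaller indices from $S$.
Since $B$ is a least new set, each $C_i$ agrees on $\sigma$ with a member of $\cE_X$.
Let
\[K=\{\rk(E):E\in\cE_X\text{ and $E$ agrees on $\sigma$ with a member of }\cN\}.\]
By invariance, $K\in V$.
By step \ref{same}, $C_i$ is above all members of $\cE_{X_i}$ on $\sigma$.
So $K$ is cofinal in $\sup(M\cap\Theta^*)$.

\item\label{Kcoh} \textbf{Claim.} If $i\in S$ and $\beta\in N_i\cap\Theta^*$, then $K\cap\beta=K_\gamma(N_i)\cap\beta$.

Fix $E_\beta\in\cG_\beta$.
Suppose that $E\in\cE_X$ has rank less than $\beta$ and agrees on $\sigma$ with $C\in\cN$.
Then $C\leq E_\beta$ on $\sigma$, and by step \ref{same} there is a reduction coded in $\sigma_i$.
By Lemma \ref{hull}(c), $E$ is the corresponding preimage of $E_\beta$, so $E\in\cE_{X_i}$.
Also $C\leq E_\beta\leq C_i$ on $\sigma$, so $C\cap\sigma_i\in\cN_\gamma(N_i)$ by step \ref{star}.
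Thus $\rk(E)\in K_\gamma(N_i)$.

Conversely, suppose that $E\in\cE_{X_i}$ and $E\cap\sigma_i\in\cN_\gamma(N_i)$.
Then $E$ agrees on $\sigma_i$ with some $C\in\cN$, and so $E\equiv C$ on $\sigma$ by step \ref{same}.
Hence $C$ agrees on $\sigma$ with some $E'\in\cE_X$, and $E'\equiv E$.
Thus $\rk(E)\in K$, which proves the claim.

\item By step \ref{Kcoh}, $K\cap\beta$ belongs to $M$ and has size at most $\gamma$ for every $\beta\in M\cap\Theta^*$.
Consider the function
\[k=\{(\beta,K\cap\beta):\beta\in M\cap\Theta^*\}\subseteq M\cap H(\chi).\]
If $x\in M$ is countable, then $k\cap x$ is definable from $x$ and $K\cap\beta$, for any large enough $\beta\in M\cap\Theta^*$.
So $k\cap x\in M$.
Let $k^*\in M$ satisfy $k^*\cap M=k$.
By the elementarity of $M$, there is an unbounded $K^*\subseteq\Theta^*$ such that $k^*(\beta)=K^*\cap\beta$ and $|K^*\cap\beta|\leq\gamma$ for all $\beta<\Theta^*$.
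Then $\cof(\Theta^*)\leq\gamma^+<\kappa$, contrary to our hypothesis.

\item Both cases are impossible, so $X$ is full.\qedhere
\end{steps}
\end{proof}

\section{Trees from a Full Hull}\label{sec:tree}

A full hull lifts the traces of ordinal definable norms to norms on $\R^*$, and there are fewer than $\kappa$ lifts.
We show that they form a semiscale.
The difficulty is that the hull is closed under $\omega$-sequences only in $V$, while the tree to be complemented lies in a collapse extension.
We overcome it by treating an invariant family of trees at once.

\begin{proposition}\label{tree}
Suppose that
\begin{parts}
\item every $a\in H(\chi)$ belongs to a full hull $X$ with $X^\omega\subseteq X$,
\item $T\in D$ is a tree on $\omega\times\delta$, where $\delta<\Theta$.
\end{parts}
Then for some $\mu<\kappa$, there is a tree $T'$ such that $T,T'\in W_\mu$ and $p[T']\cap\R^*=\R^*\setminus p[T]$.
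\end{proposition}
\begin{proof}
\begin{steps}
\item The tree $T$ is ordinal definable in $D$ from $A$ and a real in some $\R_\nu$, where $\nu\geq\nu_0$.
Let $\cT$ consist of all trees on $\omega\times\delta$ that are defined by the same formula and ordinals from a member of $\cA$ and a real in $\R_\nu$.
Then $T\in\cT$, the family $\cT$ is invariant, and it has a $\nu_1$-enumeration for $\nu_1=2^\nu$.
Let $X$ be a full hull with $X^\omega\subseteq X$ that contains $\nu_1$ and a name for such an enumeration.
Let $\alpha=\alpha_X$ and $\sigma=\sigma_X$.
By Lemma \ref{enum}(b), all $\nu_1$-enumerations of $\cT$ are in $X[G]$, and so is $T$.

\item Let $\Omega=\{(U,y):U\in\cT,\ y\in\R^*\setminus p[U]\}$.
For $(U,y)\in\Omega$ and $u\in\delta^{<\omega}$, let $r(U,y,u)$ be $0$ if $u\notin U_y$, and otherwise let it be the successor of the rank of $u$ in the wellfounded tree $U_y$.
Let $P_u$ be the prewellordering of $\Omega\times(|u|+1)$ induced by
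\[(U,y,i)\mapsto r(U,y,u\rest i).\]
If $u\subseteq v$, then $P_u$ is a restriction of $P_v$.

\item Through any $\nu_1$-enumeration of $\cT$, the relation $P_u$ is coded by a set in $\cO_{\nu_1}$.
Since $X$ is full, there is a unique relation $P_u^*$ which is coded in the same way by a member of $\cE_X$ and agrees with $P_u$ on the triples whose real is in $\sigma$.
By Lemma \ref{enum}(b), $P_u^*$ does not depend on the enumeration.
So the map $u\mapsto P_u^*$ is invariant.

\item By the elementarity of $X[G]$, the relation $P_u^*$ is a prewellordering of $\Omega\times(|u|+1)$, and it is a restriction of $P_v^*$ whenever $u\subseteq v$.
Let $\lambda_u$ be its length, and let $j_{u,v}:\lambda_u\to\lambda_v$ be the order preserving map induced by the inclusion.
The system of all $\lambda_u$ and $j_{u,v}$ is invariant, so it belongs to $V$.

\item\label{wfV} \textbf{Claim.} For $b\in\delta^\omega\cap V$, the relation $\bigcup_nP^*_{b\rest n}$ is wellfounded.

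For each $n$, there are $\mu_n<\alpha$ and a $\mu_n$-invariant name $\dot F_n\in X$ such that $P^*_{b\rest n}$ is coded by some $(\dot F_n)_{G_p}$ through some $\nu_1$-enumeration.
This property of $(n,\mu_n,\dot F_n)$ is invariant, so we can make these choices in $V$.
The resulting sequence is in $X$, and so some $\mu<\alpha$ bounds $\nu_1$ and all $\mu_n$.
It remains to choose for each $n$ a condition with coordinates $\leq\mu$, and a real in $\R_{\nu_1}$ which specifies the enumeration.
These choices can be made in $W_\mu$, and their sequence has a name in $V_\alpha\subseteq X$.

It follows that $(P^*_{b\rest n}:n<\omega)\in X[G]$.
If the union were illfounded, there would be a descending sequence in $X[G]$, and all its reals would be in $\sigma$.
It would then be a descending sequence for $\bigcup_nP_{b\rest n}$, which is induced by an ordinal-valued function.
This proves the claim.

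\item\label{wfVG} By step \ref{wfV}, the tree of attempts to build $b\in\delta^\omega$ together with ordinals $\eta_n<\lambda_{b\rest n}$ such that
\[\eta_{n+1}<j_{b\rest n,\,b\rest(n+1)}(\eta_n)\quad\text{for all }n\]
has no branch in $V$.
This tree belongs to $V$, so it has no branch in $V[G]$.

\item For $y\in\R^*\setminus p[T]$, let $\varphi_u(y)$ be the rank of $(T,y,|u|)$ in $P_u^*$.
The function $\varphi_u$ depends only on $|u|$ and $P_u^*$.
The equivalence relation ``$|u|=|v|$ and $P_u^*=P_v^*$'' is in $V$.
It has countably many classes in $V[G]$, since $X[G]$ is countable there.
So there is $\mu\geq\nu_1$ such that $W_\mu$ contains a sequence $(u_n:n<\omega)$ which meets every class.
Let
\[T'=\{(y\rest n,(\varphi_{u_0}(y),\dots,\varphi_{u_{n-1}}(y))):y\in\R^*\setminus p[T],\ n<\omega\}.\]
Both $T$ and $T'$ are $\mu$-invariant, so they are in $W_\mu$.
Clearly $\R^*\setminus p[T]\subseteq p[T']$.

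\item Suppose that $x\in p[T]\cap p[T']$, and let $b$ be a branch of $T_x$ in $V[G]$.
There are $y_k\in\R^*\setminus p[T]$ converging to $x$ such that for every $u$, the sequence $(\varphi_u(y_k):k<\omega)$ is eventually constant.
Let $\eta_n$ be its eventual value for $u=b\rest n$.

\item Fix $n$, and let $s=x\rest(n+1)$ and $v=b\rest(n+1)$.
If $y\in\sigma\setminus p[T]$ extends $s$, then $v\in T_y$, and so $(T,y,n+1)$ is strictly below $(T,y,n)$ in $P_v$, hence in $P_v^*$.
Since $T$, $s$ and $P_v^*$ are in $X[G]$, the same holds in $P_v^*$ for all $y\in\R^*\setminus p[T]$ that extend $s$.
Taking $y=y_k$ for large $k$, we get $\eta_{n+1}<j_{b\rest n,v}(\eta_n)$.
As $n$ was arbitrary, this contradicts step \ref{wfVG}.\qedhere
\end{steps}
\end{proof}

\section{Synthesis}\label{sec:syn}

\begin{declaration}
We now suppose only that $\ZFC+\PFA$ holds, that $\kappa$ is a limit of Woodin cardinals, and that $D=D(V,\kappa)$.
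\end{declaration}

\begin{theorem}\label{regular}
If $\kappa$ is regular, then $D\models\AD_\R$.
\end{theorem}
\begin{proof}
Suppose not, so that Sections \ref{sec:hulls}--\ref{sec:tree} apply.
One of Propositions \ref{small} and \ref{large} gives hypothesis (a) of Proposition \ref{tree}.
Every Suslin set of $D$ is the projection of a tree in $D$ on $\omega\times\delta$ for some $\delta<\Theta$.
By Proposition \ref{tree} and Theorem \ref{DMT}, every such set is also co-Suslin in $D$.
By Theorem \ref{ADR}, $D\models\AD_\R$, a contradiction.
\end{proof}

\begin{theorem}\label{theta}
$\Theta<\kappa^+$.
\end{theorem}
\begin{proof}
If $D$ does not satisfy $\AD_\R$, then $\kappa$ is singular by Theorem \ref{regular}, and Corollary \ref{sing} applies.

The other case is known \cite{LTW1}, and we recall the argument.
If $D\models\AD_\R$, then every set of reals $B\in D$ is given by a pair of trees in some $W_\nu$, as in Theorem \ref{DMT}.
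Disjointness of projections is absolute between $W_\nu$ and $V[G]$.
So $B$ is determined by $\nu$ and the set $B\cap\R_\nu\in W_\nu$.
Hence $D$ has at most $|\kappa|$ sets of reals in $V[G]$, and so $|\Theta|\leq|\kappa|$ there.
Since $\PP$ preserves $\kappa^+$, we conclude that $\Theta<\kappa^+$.
\end{proof}

Theorems \ref{theta} and \ref{regular} are the two parts of the Main Theorem.

\end{document}
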